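# Edge-coloring apex $r$-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *$r$-graph* is an $r$-regular multigraph in which at least $r$ edges leave every odd set of vertices. We prove that for $r\le 8$, every apex $r$-graph is $r$-edge-colorable. The case $r=3$ is the recent theorem of Inoue, Kawarabayashi, Matsuo, Miyashita, Mohar, and Sonobe, and it serves as the base of our induction. The new cases $4\le r\le 8$ need no computer checks. Thus Seymour's generalization of Tutte's three-edge-coloring conjecture holds for apex graphs in every degree in which it is known for planar graphs.

## 1 Introduction

Graphs in this paper may have parallel edges but no loops. In Tait's formulation, the Four Color Theorem says that bridgeless cubic planar graphs are three-edge-colorable. Tutte [Tut66] conjectured that it is enough to exclude the Petersen graph as a minor. Robertson, Seymour, and Thomas [RST97] reduced this to doublecross graphs, settled in [ESST16], and to *apex* graphs, those that become planar when a suitable vertex is deleted. The apex case was recently settled with computer assistance.

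**Theorem 1.1** (Inoue et al. [IKM+26]). *If a cubic graph is 2-connected and apex, then it has a three-edge-coloring.*

Tutte's conjecture has an extension to all degrees. Let $\delta(X)$ be the set of edges with exactly one end in $X$. An $r$-regular graph is an *$r$-graph* if $|\delta(X)|\ge r$ whenever $|X|$ is odd. This condition is necessary for $r$-edge-colorability, and the 3-graphs are exactly the bridgeless cubic graphs.

**Conjecture 1** (Seymour; see [DKK16]). *Every $r$-graph with no Petersen minor is $r$-edge-colorable.*

For planar graphs this was proved by Guenin [Gue] for $r=4,5$, by Dvořák, Kawarabayashi, and Král' [DKK16] for $r=6$, by Chudnovsky, Edwards, Kawarabayashi, and Seymour [CEKS15] for $r=7$, and by Chudnovsky, Edwards, and Seymour [CES15] for $r=8$. Kidner, Steffen, and Yu [KSY25] proved it for projective planar graphs with $r=4,5$. To our knowledge, the apex case was open for every $r\ge4$. Our main result is the following.

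**Theorem 1.2.** *For $r\le 8$, every apex $r$-graph is $r$-edge-colorable.*

This contains Theorem 1.1 and all the planar results above. The proof uses Theorem 1.1, but none of those planar results.

**Limits of the theorem:** One apex vertex cannot be replaced by two. Give the five spokes of the Petersen graph multiplicity $r-2$. The result is an $r$-graph that becomes planar after two vertices are deleted. It is not $r$-edge-colorable, since every perfect matching uses either zero or four of the ten other edges. We do not settle $r\ge 9$, where even the planar case is open (see [Lee26]).

### 1.1 Sketch of the proof

We use induction on $r$. We delete the apex vertex $z$ from a minimal counterexample and study the remaining plane graph $H$. There are two parts.

**(Reducibility).** Exchanging two edges near a suitable edge $e$ gives a colorable graph. Induction then supplies $r-1$ odd cuts through $e$, called *mates*. Different mates cannot stay together for long, which forces nearby faces to have many edges of multiplicity one, called *doors*. Mates are due to Guenin [Gue]. The extremal choice, doors, big faces, and the planar versions of Lemmas 2.1 and 2.2 and of (3.3) and (3.4) come from [CES15], with precursors in [DKK16].

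**(Unavoidability).** We contradict Euler's formula by discharging. As in [CEKS15, CES15], faces with many doors support their neighbors, and certain triangles receive further help.

The apex vertex causes three difficulties.

1. An odd cut need not be a dual cycle. Lemma 3.1 extracts one, but with a weaker guarantee than in the plane, so our doors are weaker than those of [CES15].
2. $H$ may have vertices of degree two. We keep them off triangles by ignoring $z$ in the extremal choice, and we give the remaining ones extra charge.
3. Euler's formula leaves only half of the planar margin, and the extra charge must fit inside it.

To keep the case analysis short, we send charge from corners of faces, and we use one counting statement (Lemma 3.3) in place of a list of configurations.

**Organization.** Section 2 sets up the minimal counterexample, Section 3 studies mates, and Section 4 gives the discharging argument.

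## 2 A minimal counterexample

The cases $r\le2$ are immediate. The case $r=3$ is Theorem 1.1, applied to each component. (Parallel edges can first be removed by inserting copies of $K_4$ minus an edge.) Fix $4\le r\le 8$, assume Theorem 1.2 for $r-1$, and suppose that it fails for $r$. "Colorable" means $r$-edge-colorable. A cut is *trivial* if one side is a single vertex.

**Lemma 2.1.** *Let $G$ be a counterexample with the fewest vertices. Then every nontrivial odd cut has at least $r+2$ edges, and $G$ is 3-connected with at least six vertices. In particular, any three vertices span at most $r-1$ edges.*

*Proof.* Clearly $G$ is connected. Regular graphs on two or four vertices are colorable, so $|V(G)|\ge6$.

Odd cuts have size congruent to $r$ modulo 2. Suppose a nontrivial one has size $r$. Both of its sides are connected, since otherwise an odd component of a side gives a smaller cut. Contracting either side therefore gives a smaller apex $r$-graph. The two colorings combine to color $G$, a contradiction.

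Suppose $G-\{a,b\}$ is disconnected. If it has an odd component, then it has two, and their cuts use all $2r$ edge-ends at $a$ and $b$. So there is no other component, both cuts have size $r$, and one of them is nontrivial. If all components are even and $K$ is one of them, then $\delta(K\cup\{a\})$ and $\delta(K\cup\{b\})$ are nontrivial odd cuts of total size $2r$. Both cases are impossible. ∎

Let $m(uv)$ be the number of edges between $u$ and $v$. If $G-z$ is planar, the *score* of $(G,z)$ is $(n_r,\dots,n_1)$, where $n_i$ counts the pairs of vertices of $G-z$ with multiplicity $i$. Among counterexamples with the fewest vertices, fix $(G,z)$ with lexicographically largest score.

Let $H$ be the simple graph underlying $G-z$, embedded in the sphere. It is 2-connected. We use the following terms.

- A *$k$-edge* is an edge of $H$ of multiplicity $k$. The *weight* $m(P)$ of an edge set or face $P$ is its total multiplicity.
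- *Triangles*, *squares*, and *pentagons* are faces. A triangle has *type* $abc$ if its multiplicities are $a,b,c$.
- For an edge $e$ of a face $f$, the other face at $e$ lies *beyond* $e$.
- A vertex is *trivalent* if it has exactly three neighbors in $G$.

To *switch* along a path $x,u,v,y$ of $G$, delete one copy each of $ux$ and $vy$, and add one copy each of $uv$ and $xy$. Call the result $G'$. Every cut changes by at most two, so $G'$ is an $r$-graph by Lemma 2.1. Moreover:

**(2.1)** In a coloring of $G'$, no color occurs on both $uv$ and $xy$.

Indeed, otherwise we could undo the switch in that color and color $G$.

**Lemma 2.2.** *Let $T=uvw$ be a triangle with $u$ trivalent. Then $u$ is not adjacent to $z$, we have $m(T)+\max\{m(uv),m(uw)\}\le r$, and neither $v$ nor $w$ is trivalent.*

*Proof.* Let $x$ be the third neighbor of $u$, and switch along $x,u,v,w$. Then $G'-z$ is planar, because either $x=z$ or $x$ and $w$ share a face. In a coloring of $G'$, the color of the new edge $xw$ could occur at $u$ only on $uv$, contrary to (2.1). So $G'$ is again a counterexample with the fewest vertices, and $u$ is still adjacent to $x$ by Lemma 2.1.

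We can therefore perform this switch $m(vw)$ times. Only $ux$ and $vw$ lose multiplicity, and $uv$ reaches $m(uv)+m(vw)$. The score cannot rise, so $x\ne z$ and $m(ux)\ge m(uv)+m(vw)$. Equivalently, $m(T)+m(uv)\le r$. The same holds for $uw$.

Suppose $v$ is also trivalent, with third neighbor $y$. Then $x\neq y$ by 3-connectivity, and $x,u,v,y$ lies on a face. After switching along this path, the color of the new edge $xy$ would have to occur on both $uw$ and $vw$. So $G'$ is again a counterexample, and as before the switch can be repeated. It can then be repeated forever, which is absurd. ∎

In particular, every vertex of a triangle has degree at least three in $H$.

## 3 Mates and routes

### 3.1 Mates

A switch along $x,u,v,y$ is *admissible* if $z\notin\{u,v,y\}$, $m(vy)\le m(uv)$, and one of the following holds:

- $x=z$;
- $x$ and $y$ share a face of $H$, and $m(ux)\le m(uv)$.

Such a switch keeps $G'-z$ planar and raises the score, so $G'$ has a coloring. Fix one, and let $\alpha$ be the color of the new edge $xy$.

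For $g\in E(H)$, let $C(g)$ be the set of colors on the copies of $g$ in $G'$, with $\alpha$ added if $g\in\{ux,uv,vy\}$ and removed if $g=xy$. By (2.1), $|C(uv)|=m(uv)+2$. Every other edge has $|C(g)|=m(g)$. Adjacent edges share no color except possibly $\alpha$.

**Lemma 3.1.** *For every color $c\ne\alpha$, the dual of $H$ has a cycle $Q_c$ through $uv$, avoiding $ux$ and $vy$, such that the sets $C(g)\setminus\{c\}$ for $g\in Q_c$ are pairwise disjoint, and $c\in C(g)$ for at least four edges $g\in Q_c$.*

*Proof.* The color class of $c$ yields a perfect matching $M$ of $G$. The apex graph $G-M$ is not $(r-1)$-edge-colorable. By induction and parity, some odd set $X$ has $|\delta_G(X)\setminus M|\le r-3$. On the other hand, $\delta_{G'}(X)$ contains each of the $r-1$ other colors. Hence $X$ separates $\{x,u\}$ from $\{v,y\}$, and each color other than $c$ occurs exactly once in $\delta_{G'}(X)$.

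Let $Q_c\subseteq\delta_H(X\setminus\{z\})$ be a minimal cut of $H$ containing $uv$. It is a dual cycle avoiding $ux$ and $vy$, and it has the required disjointness property.

Since $|V(H)|$ is odd, one side $Y\subseteq V(H)$ of $Q_c$ is odd. We have $\delta_{G'}(Y)\subseteq\delta_{G'}(X)\cup\delta_{G'}(z)$. So each color other than $c$ occurs at most twice in $\delta_{G'}(Y)$, and hence exactly once by parity.

We claim that $Y$ separates $\{x,u\}$ from $\{v,y\}$. This is clear if $x\ne z$. If $x=z$, the edge of color $\alpha$ in $\delta_{G'}(Y)$ can only be the new edge $zy$. Then $y,v\in Y$ and $u\notin Y$, as claimed.

Thus $|\delta_{G'}(Y)|=|\delta_G(Y)|+2$. In particular the cut is nontrivial, so $|\delta_{G'}(Y)|\ge r+4$. At least five of these edges have color $c$, and at most one of those meets $z$. ∎

We call the $r-1$ cycles $Q_c$ the *mates* of the switch.

### 3.2 Routes and doors

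A *route* is a subpath of a mate that contains $uv$. Its two *ends* are faces of $H$. A mate *follows* a route if it contains it.

A route $P$ is *clean* if the sets $C(g)$, $g\in P$, are pairwise disjoint. In that case exactly $r-2-m(P)$ colors are missing from $P$, and we call them *spare*. The color $\alpha$ is never spare. A route that is not clean is followed by only one mate, that of the repeated color. A route followed by all mates is *forced*. Forced routes are therefore clean.

A *door* of a face $f$ is a 1-edge $g$ of $f$ such that the face beyond $g$ has an edge of multiplicity at most two disjoint from $g$. In particular, the face beyond a door is not a triangle. Let $d(f)$ be the number of doors of $f$. A *$c$-door* is a door $g$ with $C(g)=\{c\}$.

**Lemma 3.2.** *Let $Q_c$ follow a route $P$.*

*(a) If all colors occur on $P$, and $c$ occurs at most twice, then $Q_c$ leaves both ends of $P$ through $c$-doors.*

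*(b) If $P$ is clean with exactly one spare color $\varphi$, then $Q_c$ leaves at least one end through a $c$-door, and both ends if $c=\varphi$.*

*Proof.* Let $g_1,\dots,g_k$ be the rest of $Q_c$, in order. In (a), and in (b) when $c=\varphi$, we have $k\ge2$ and $C(g_i)=\{c\}$ for all $i$. Edges sharing $c$ are disjoint, so $g_1$ and $g_k$ are doors.

In the remaining case, $C(g_i)\subseteq\{c,\varphi\}$, at least three $g_i$ carry $c$, and at most one carries $\varphi$. If the conclusion fails at both ends, the edge carrying $\varphi$ lies in $\{g_1,g_2\}\cap\{g_{k-1},g_k\}$. Then $k=3$ and the sets are $\{c\},\{c,\varphi\},\{c\}$, so $g_1$ is a $c$-door after all. ∎

We use two consequences constantly. **Each end of a forced route of weight $r-2$ has at least $r-1$ doors outside the route. The two ends of a forced route of weight $r-3$ have at least $r$ doors in total, and each has at least one.**

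If an edge of $H$ meets every edge of a clean route $P$ and is not on $P$, then its colors other than $\alpha$ are spare. This gives:

**(3.1)** If $h\in\{ux,vy\}$ is an edge of $H$ meeting every edge of a clean route $P$, then $m(P)+m(h)\le r-1$.

Forced routes arise in two ways.

**Peaks.** An edge $e$ of a face $f$ of length at least four is a *peak* if its multiplicity is at least that of both its neighbors on $f$. The switch along these three edges is admissible. The route $(e)$ is forced, and all mates leave $f$ through edges disjoint from $e$. We say that $e$ *reaches* an edge $g$ of $f$ if $(e,g)$ is a clean route. By (3.1):

**(3.2)** If $e$ reaches $g$, then they are disjoint. If moreover an edge $h$ of $f$ joins them, then $m(e)+m(h)+m(g)\le r-1$.

**(3.3)** If $e$ is a peak of a square and $e'$ is opposite to it, then $(e,e')$ is forced, and $m(e)+m(e')+m(h)\le r-1$ for both other edges $h$.

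An $(r-2)$-edge lies on no triangle and meets only 1-edges. So it is a peak, and both its faces have $r-1$ doors disjoint from it.

**Triangles.** Let $uvw$ be a triangle with $m(vw)\le m(uv)$. Let $ux$ be the other edge at $u$ of the face beyond $uw$. If $m(ux)\le m(uv)$, the switch along $x,u,v,w$ is admissible. It forces the route $(uv,uw)$, and its mates avoid $ux$. If $u$ is adjacent to $z$, the switch along $z,u,v,w$ also forces $(uv,uw)$.

In particular, when $u$ is not trivalent, $(uv,uw)$ is forced by some switch in each of the following cases.

- **(F1)** $m(uv)\ge2$ and $m(uv)+m(uw)\ge r-3$. Here $m(ux)\le2$.
- **(F2)** $m(uv)=m(uw)=p$ and $r\le4p+1$. Here either $u$ is adjacent to $z$, or the two possible edges $ux$ (exchange $v$ and $w$) are distinct and one has multiplicity at most $p$.

Together with (3.1), the same switch gives:

**(3.4)** Let $T=uvw$ and $T'=uwx$ be triangles, and let $uv$ have the largest multiplicity among $uv,vw,wx,xu$. Then $(uv,uw,wx)$ is forced, $m(T)+m(wx)\le r-1$, and $m(T')+m(uv)\le r-1$.

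### 3.3 Exits

Let $P$ be a forced route with ends $f'$ and $f$ and with $b\ge1$ spare colors. Designate some edges of $f$ beyond which there is a triangle. An *exit* is either an undesignated edge of $f$, or a designated edge together with one more edge of its triangle. Every mate continues $P$ through one exit. An exit $E$ is *open* if $P\cup E$ is a clean route.

**Lemma 3.3.**

*(a) Some exit is open, and open exits have weight at most $b$. Any other exit is used by at most one mate, and by none if its weight exceeds $b+1$.*

*(b) If no open exit has weight less than $b$, then $d(f')\ge r-n$, where $n$ is the number of used exits of weight at most $b$.*

*(c) Suppose an open exit of weight $b-1$ leads to a face $F$, and all other used exits have weight at least $b$, at most one with equality. Then $d(f')+d(F)\ge r-1$.*

*Proof.* The exit used by $Q_c$ repeats no color, and all its colors other than $c$ are spare. It is open if $c$ is spare. This gives (a).

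Suppose $Q_c$ uses an open exit of weight $b$, or an exit of weight $b+1$. Then Lemma 3.2(a) gives a $c$-door of $f'$. In (b), this covers all but at most $n-1$ of the $r-1$ mates.

In (c), each mate using the exit of weight $b-1$ gives a door of $f'$ or $F$ by Lemma 3.2(b). So every mate gives a door, except possibly one that uses a non-open exit of weight $b$. If this exception occurs, the exit of weight $b-1$ is the only open one. The mate of its remaining spare color then uses it and gives two doors. ∎

## 4 Discharging

Give each face $f$ the initial charge $\sum_{e\in f}(r-2m(e))$. Since $2m(E(H))=r|V(H)|-r$, Euler's formula gives
$$\sum_f\Big(\sum_{e\in f}(r-2m(e))-2r\Big)=-2r. \tag{4.1}$$
A face is *satisfied* if its charge is at least $2r$. A triangle $T$ starts with *deficit* $2m(T)-r$.

**Lemma 4.1.** *After adding a total of at most $3r/2$ and redistributing the charge, every face can be satisfied.*

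*Proof of Theorem 1.2, assuming Lemma 4.1.* The lemma contradicts (4.1), so there is no counterexample. ∎

The rest of the paper proves Lemma 4.1. We describe a face by the cyclic sequence of its edges or of their multiplicities.

### 4.1 The final charge when $r=4$ or $5$

**The case $r=4$.** Every triangle has type 111 and charge 6. It takes $2/3$ across each edge.

A face with a 2-edge has three doors and two further 1-edges. The same holds for a face without 2-edges that borders a triangle, by the forced route $(uv,uw)$. Such faces keep at least $6+8/3>8$. Every other non-triangular face has at least four 1-edges and pays nothing.

**The case $r=5$.** Every face with at least three doors pays 1 across each edge that it shares with a triangle. No triangle pays. By (F1), all faces bordering a triangle of type 211 have four doors. By (F2) and Lemma 2.2, a triangle of type 111 borders a face with three doors. So triangles are satisfied.

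Let $f$ be a non-triangular face with $d(f)\ge3$. If $f$ has a 3-edge, charge each 3-edge to the following 1-edge. The four doors disjoint from a 3-edge keep at least 2 each, and its two neighbors keep at least 1 each. If $f$ has no 3-edge, four doors give 12. With exactly three doors, $f$ borders no triangle of type 211, so a fourth edge keeps at least 1.

Any other non-triangular face pays nothing and has no 3-edge. A square has at most one 2-edge by (3.3), so it is satisfied. In a longer face, every 2-edge reaches a 1-edge, so there are at least two 1-edges. The only unsatisfied possibilities are $(2,2,2,1,1)$ and $(2,1,2,2,1)$, and both violate (3.2).

### 4.2 The rules when $r\ge6$

A face is *big* if it has at least $r/2$ doors, and *small* otherwise. Thus a forced route of weight $r-3$ has a big end, and small faces contain no $(r-2)$-edge. An edge of a small face is *fed* if the face beyond it is big.

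For a big face $F$, put $\kappa=r/d(F)\le2$. A corner of $F$ between edges $e$ and $e'$ has *surplus* $\sigma=r-m(e)-m(e')\ge1$. The surpluses sum to the initial charge of $F$.

**Rule 1.** At each corner, a big face sends across $e$ (and symmetrically across $e'$):

- $\sigma/2$, if neither edge is a door;
- $\min\{\sigma/2,\sigma-\kappa\}$, if only $e'$ is a door;
- $\max\{0,\sigma/2-\kappa\}$, if $e$ is a door.

These amounts are nonnegative. Indeed, if a corner at a door has $\sigma=1$, the door meets an $(r-2)$-edge, so $d(F)\ge r$. Each door retains $\kappa$ at each of its ends, since a corner between two doors has $\sigma=r-2\ge2\kappa$. Hence **big faces are satisfied**.

**Rule 2.** A vertex of degree two in $H$ that lies on a big face and a small face adds $3/2$ to the small one.

These vertices are neighbors of $z$, so Rule 2 adds at most $3r/2$.

**Lemma 4.2.** *Let $e$ be a fed edge of $f$, with $F$ beyond it. Let $u$ be an end of $e$, and let $e^+$ be the next edge of $f$ at $u$. Rules 1 and 2 let $e$ gain at least the following at $u$.*

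*(a) If $m(e)\le r-4$ and $e$ is not a door of $F$, it gains 1. This drops to $1/2$ if $u$ is trivalent, has degree three in $H$, and $m(e^+)=1$.*

*(b) If $m(e)=r-3$, it gains $\min\{1/2,\,2-\kappa\}$.*

*(c) If $m(e)=1$ and $F$ has $r-1$ doors other than $e$, it gains $m(e^+)/2-1$.*

*(d) If $f$ is a triangle and $m(e)\le r-5$, it gains $m(e^+)/2$, plus $1/2$ if $u$ is not trivalent. For $m(e)=r-4$, it gains the minimum of this amount and $3-\kappa$.*

*Proof.* If $u$ has degree at least three in $H$, the corner of $F$ at $u$ has $\sigma\ge m(e^+)$, with equality only if $u$ is trivalent. All bounds then follow from Rule 1.

If $u$ has degree two in $H$, only (a) and (c) need help. If $\sigma=1$, neither $e$ nor $e^+$ is a 1-edge, and we assign each of them $1/2$ from Rule 2. If $\sigma\ge2$, then (a) already holds, and the $3/2$ covers (c). ∎

**Lemma 4.3.** *Let $e$ be an $(r-3)$-edge of a small non-triangular face $f$, and let $n$ doors of $f$ be disjoint from $e$. Then $e$ reaches a door of $f$, and $e$ is fed. If $n\le2$, it gains at least 1 in total. If $n=3$, it gains at least $1/2$ when $r=7$ and $4/5$ when $r=8$.*

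*Proof.* The edge $e$ is a peak. By Lemma 3.2(b), it reaches a door of the spare color, and the face beyond it has at least $r-n$ doors. Apply Lemma 4.2(b). ∎

A triangle is *needy* if it is unsatisfied after Rules 1 and 2.

### 4.3 The final charge when $r=6$

By (F1) and Lemma 4.2(d), triangles of types 311 and 221 have two fed edges gaining at least 2 each, so they are not needy.

A triangle of type 211 has deficit 2. By (F1) at a non-trivalent end of its 2-edge, it has a fed edge. It can be needy only if the 2-edge alone is fed and has a trivalent end $v$, and then it lacks at most $1/2$. The third edge at $v$ is a 3-edge. Across it, Rule 1 sends $1/2$ at $v$ to the face beyond the 1-edge. That face is not a triangle by Lemma 2.2, and it passes this $1/2$ on to the needy triangle.

By (3.3), every square has weight at most 6 and is satisfied. Let $f$ be a small face of length at least five with initial charge below 12. It has at most two 1-edges.

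If $f$ has no 3-edge, it consists of five 2-edges. They are all fed by Lemma 3.3(b), so $f$ is satisfied.

Otherwise every 3-edge reaches a door. If $f$ had only one 1-edge, then by (3.2) the two nearest edges on each side of it would be 2-edges, giving charge 12. So $f$ has two 1-edges and at most one 2-edge. No 3-edge meets both 1-edges, so $f=(3,2,3,1,1)$, with charge 10. Both 1-edges are doors, so $f$ passes nothing on. It gains 2 by Lemma 4.3.

### 4.4 The final charge of triangles when $r=7$ or $8$

The following table lists all types with positive deficit. Its third column follows from (F1) and Lemmas 2.2, 3.2, and 4.2(d). Brackets give lower bounds on the gain of a fed edge. For type 421 we use $\kappa\le8/7$. The *tip* of a triangle of type 221 is the common vertex of its 2-edges.

| $r$ | Type (deficit) | Fed edges and gains | Needy only if | It then takes |
|---|---|---|---|---|
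| 7 | 411 (5) | both 1-edges [3] | never | |
| 7 | 321 (5) | the 3-edge [2] and the 2-edge [3] | never | |
| 7 | 222 (5) | at least two edges [3] | never | |
| 7 | 311 (3) | the 3-edge [2] or both 1-edges [5/2] | only the 3-edge is fed | 1/2 across each 1-edge |
| 7 | 221 (3) | any fed edge [2]; if the tip is trivalent, a fed 1-edge [3]; otherwise a 2-edge is fed | the only fed edge is a 2-edge | 1 across the 1-edge |
| | | | no edge is fed and the tip is trivalent | 3 across the 1-edge |
| 7 | 211 (1) | any fed edge [1] | no edge is fed | 1/2 across each 1-edge |
| 8 | 511 (6) | both 1-edges [3] | never | |
| 8 | 421 (6) | the 4-edge [5/2] and the 2-edge [7/2] | never | |
| 8 | 331 (6) | both 3-edges [3] | never | |
| 8 | 322 (6) | the 3-edge [3] or both 2-edges [7/2] | only the 3-edge is fed | 3/2 across each 2-edge |
| 8 | 411 (4) | the 4-edge [2] or both 1-edges [3] | only the 4-edge is fed | 1 across each 1-edge |
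| 8 | 321 (4) | the 3-edge or the 2-edge; any fed edge [5/2] | only the 3-edge is fed | 3/2 across the 2-edge |
| | | | only the 2-edge is fed | 3/2 across the 1-edge |
| 8 | 222 (4) | any fed edge [5/2] | at most one edge is fed | 4/3 across each unfed edge |
| 8 | 311 (2) | any fed edge [2], except a 3-edge with a trivalent end [3/2] | no edge is fed | 1 across each 1-edge |
| | | | only such a 3-edge is fed | 1/2 across the 1-edge at that end |
| 8 | 221 (2) | any fed edge [2] | no edge is fed | 2 across the 1-edge |

**Rule 3.** A needy triangle takes the amounts in the last column from the faces beyond the stated edges. We say that these faces and edges *pay*.

The amounts cover what the triangle lacks, and only small faces pay. The table also shows:

**(N)** Besides a given paying edge, a needy triangle has at most one 1-edge, and that edge is not fed.

**Lemma 4.4.** *Suppose a forced route $P$ ends by crossing a paying edge into its needy triangle $T$. Then $m(P)\le r-4$. If $r=8$ and $m(P)=4$, the other end of $P$ is big.*

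*Proof.* If $m(P)=r-2$, then $T$ has $r-1$ doors, which is impossible. If $m(P)=r-3$, then by (N) all mates but at most one leave $T$ through the same 1-edge. By Lemma 3.2(a) that edge is fed, contrary to (N).

For the last claim, apply Lemma 3.3 to $T$ with no designated edges. If no 1-edge is open, use part (b). Otherwise use part (c) and (N). ∎

**Lemma 4.5.** *Every triangle is satisfied after Rule 3.*

*Proof.* It remains to consider a triangle $T'=uwx$ that pays a needy triangle $T=uvw$. Let $m(uv)\ge m(vw)$, so that $m(uv)\ge2$. If $ux$ or $wx$ were heavier than $uv$, then (3.4) would give $m(T)\le r-4$, and $T$ would have no deficit. So (3.4) applies as stated. This also excludes the second case of type 311 for $r=8$, in which $T'$ would contain a 4-edge.

*Case 1: $r=8$ and $T$ has type 221.* Both $(uv,uw,wx)$ and $(vw,uw,ux)$ are forced routes starting in small faces. By Lemma 4.4, $T'$ pays only across $uw$.

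Every 2-edge of $T'$ ends one of these routes with weight 5, so it is fed. It gains at least $3/2$ at its end on $uw$. At $x$ it gains at least half the multiplicity of the other edge. So, before paying 2, the triangle $T'$ has an excess of at least 2, 2, or 3, for types 111, 211, or 221 respectively.

*Case 2: $T'$ makes no payment as in Case 1.* By the table, we can choose the notation so that either $m(uv)+m(uw)=r-3$, or this sum is $r-4$ and $uv$ is not fed. In both cases the forced route $(uv,uw,wx)$ shows that $wx$ is a fed 1-edge.

The corner at $w$ of the face beyond $wx$ has surplus at least $m(uw)+m(vw)$. This holds even if the corner contains $vw$, when its surplus is $r-1-m(vw)$. Half of the surplus goes to $T'$ and covers the payment across $uw$. For a payment of 3, apply this at both ends of $uw$. Different payments use different transfers.

Finally, $m(T')\le4$ by (3.4). For type 222, apply the bound on $m(T)+m(wx)$ in both directions. So $T'$ has no deficit unless $r=7$ and $m(ux)=2$. In that case $ux$ does not pay, and $wx$ gains the missing 1 at $x$. ∎

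### 4.5 The edges of the remaining faces

From now on $r\in\{7,8\}$ and $f$ is a small non-triangular face. When applying Lemma 3.3 to $f$, we designate its paying edges. We classify its edges as follows.

- A *gate* is a 1-edge that does not pay. Every door is a gate.
- An *A-edge* is a paying 1-edge whose triangle has another 1-edge.
- Any other paying 1-edge is a *B\*-edge* if it pays 3, and a *B-edge* otherwise.
- A *D-edge* is a paying 2-edge.

In a sequence, a number $k\ge2$ now denotes a non-paying $k$-edge. The *value* of an edge $e$ is $r-2m(e)$, minus its payment, plus any gain that we count. Before gains, the values are at least:

| | gate | A | 2 | B | B\* | D | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|---|---|
| $r=7$ | 5 | 9/2 | 3 | 4 | 2 | | 1 | −1 | |
| $r=8$ | 6 | 5 | 4 | 4 | | 5/2 | 2 | 0 | −2 |

Gates, A-edges, and non-paying 2-edges are *light*, and all other edges are *heavy*. A light edge starts exactly one exit of weight at most two. A heavy edge starts none. The exits of weight one are the gates. Let $\gamma$ be the number of gates of $f$.

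By Lemma 2.2, the multiplicities at a trivalent end of a B- or B\*-edge are $1,2,r-3$. So Lemma 4.2(a) gives:

**(G)** A fed edge of multiplicity at most $r-4$ that is not a door of the face beyond gains at least 1 at each end. At an end where it meets a gate or an A-edge, it may gain only $1/2$.

Every $(r-4)$-edge is a peak, so Lemma 3.3 gives:

**(Q)** Every $(r-4)$-edge reaches a light edge. If it is disjoint from at most three light edges and reaches no gate, then it is fed.

In a square, a *pair* consists of two opposite edges. By (3.3), every edge of a square with multiplicity at least three is a peak, and a pair containing a peak is a forced route. In a pair of weight at least four, neither edge is a door of the face beyond it.

### 4.6 The final charge of the remaining faces when $r=7$

Let $e$ be a B\*-edge. By Lemma 2.2 it meets no 4-edge. Suppose a neighbor $e^+$ of $e$ on $f$ has multiplicity at most two. Then the triangle at $e$ gives a forced route of weight 3 from a small face into $f$, whose mates avoid $e^+$. By Lemma 3.3(b):

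**(B)** In this situation, $f$ has a gate other than $e^+$, or at least four light edges.

**Lemma 4.6.** *For $r=7$, every small square is satisfied.*

*Proof.* A pair of weight at least four that contains a peak does not pay, by Lemma 4.4. If its weight is four, it has a fed edge and value at least 7. If its weight is five, it has two fed edges and value at least 6, and the other pair consists of 1-edges.

The only square having a pair of weight at least four with no peak is $(3,2,1,2)$. It has charge 12 and gains 2 by (G). A pair of weight at most three with no B\*-edge has value at least 7, and at least 8 if both edges are 1-edges. This settles squares without B\*-edges.

Let $e$ be a B\*-edge. Its opposite edge has multiplicity at most two, and so does one of its neighbors. If the opposite edge is not a gate, two applications of (B) show that both neighbors are gates. The charge is then at least $5+5+2+2$.

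So we may assume that every pair containing a B\*-edge has value 7. We are done unless the other pair has weight five. It then consists of a 3-edge and a 2-edge, and has value at least $4+3$ by (G). ∎

**Lemma 4.7.** *For $r=7$, every small face of length at least five is satisfied.*

*Proof.* Suppose $f$ is not. Include the gains of Lemma 4.3 in the values. If a 4-edge still has negative value, then $f$ has three doors, worth 15. Each such 4-edge has value at least $-1/2$ and is followed by a non-door of value at least 2, so $f$ would be satisfied.

Hence all values are nonnegative and $\gamma\le2$. Four light edges disjoint from a 3-edge would give charge at least 15, and four light edges with a B\*-edge would give 14. So these alternatives in (Q) and (B) do not occur.

*Case $\gamma=0$.* There is no 4-edge, and all 3-edges are fed. Let every A-edge lend $1/2$ to each neighbor. Then every edge has value at least 3, except that B\*-edges have value 2.

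By (B), each B\*-edge lies between two 3-edges. This suffices for length at least six. A pentagon with two B\*-edges would have no light edge, contrary to (Q), so a pentagon also has charge at least 14.

*Case $\gamma=2$.* The other edges, at least three in number, have total value below 4. So there is no A- or B-edge.

If there is no 2-edge, there is no 4-edge, since it would meet both gates. Then $f$ is $(3,3,3,1,1)$ or $(3,1,3,3,1)$, contrary to (Q) and (3.2).

Otherwise $f=(4,2,4,1,1)$, with value at least 13. Each 4-edge forms a forced route with the gate disjoint from it. So each gate gains 1 by Lemma 4.2(c).

*Case $\gamma=1$.* Let $g$ be the gate. A *flank* $(e_1,e_2)$ consists of the first two edges after $g$ in one direction. The two flanks share no edge.

By Lemma 4.3 and (B), $e_1$ is neither a 4-edge nor a B\*-edge. If $e_1$ is a 3-edge, it is fed, and so is $e_2$ if it is also a 3-edge, by (Q) and (3.2). If $e_1$ is a 2-edge, then $e_2$ is not a 4-edge, by (3.2). Thus every flank has value at least 5, except possibly
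$$(3,\mathrm B^*),\qquad(\mathrm A\text{ or }\mathrm B,\,4),\qquad(2,3),$$
which have value at least 4.

Suppose $f$ has length at least six. An edge outside the flanks other than $g$ supplies the missing 1, unless $f$ is a hexagon and that edge is a 4-edge. In that case neither flank is exceptional.

So $f$ is a pentagon with two exceptional flanks. There are three possibilities.

- $f=(g,3,\mathrm B^*,\mathrm B^*,3)$. Each flank has value at least $9/2$.
- $f=(g,2,3,\mathrm B^*,3)$. At least five mates of the last 3-edge leave through the 2-edge. So that edge is fed and gains at least 1.
- $f=(g,2,3,3,2)$. Switch at the first 3-edge. Both spare colors lie on the second 3-edge, so no mate uses the last 2-edge. The route to $g$ is therefore forced. Hence the first 3-edge or $g$ is fed, and it gains at least 1 by (G).

In each case $f$ is satisfied. ∎

### 4.7 The final charge of the remaining faces when $r=8$

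We first record two facts. By Lemmas 3.2(a) and 3.3(a) and (N):

**(R)** If four mates of a forced route of weight 4 leave $f$ through a light edge $L$ that is not a gate, then $L$ is a fed 2-edge.

Next, suppose a B- or D-edge meets a 5-edge of $f$. Their common vertex is trivalent. Since the 5-edge is fed, so is the other edge of the needy triangle at that vertex. The table then gives:

**(V)** A 5-edge meets no D-edge, and a 1-edge meeting it has value at least $9/2$.

**Lemma 4.8.** *Let $e$ be a D-edge of $f$ with triangle $T$. Let $u$ be an end of $e$, and let $e^+$ be the next edge of $f$ at $u$.*

*(a) If $T$ has a 3-edge at $u$, then $m(e^+)\le2$, and $f$ has a door other than $e^+$. If $e^+$ is also a D-edge, the edge after it has multiplicity at most two.*

*(b) If $T$ has type 222 and $m(e^+)\le2$, then a forced route of weight 4 enters $f$ across $e$, and its mates avoid $e^+$.*

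*(c) The edge $e$ does not lie between two 4-edges. Also, $f$ has a gate or at least five light edges.*

*Proof.* In (a), $u$ is not trivalent by Lemma 2.2, so $m(e^+)\le 2$. The forced route of weight 5 at $u$ gives the door.

Suppose $e^+$ is a D-edge. By (3.4), two triangles of weight at least six share no edge. So the triangle of $e^+$ has a 1-edge at $u$ and a 3-edge at the other end of $e^+$. The first claim applies at that end.

Part (b) is the triangle switch of Section 3.2.

If $e$ lies between two 4-edges, then by (a) $T$ has type 222. It then has two trivalent vertices, contrary to Lemma 2.2.

For the last claim, we may assume by (a) that $T$ has type 222. Choose $u$ on a second unfed edge of $T$. If $u$ is not trivalent, use (F2). Otherwise use the 4-edge at $u$. Either way, a forced route of weight 4 joins a small face to $f$, and Lemma 3.3(b) applies. ∎

**Lemma 4.9.** *For $r=8$, every small square is satisfied.*

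*Proof.* We first prove the following claim.

*If a pair of weight at least three pays, then only one of its edges pays, and its weight is at most four. If its weight is four, the payment is at most $3/2$ and the other edge is fed.*

Suppose first that the pair contains a peak. For weight at least four, Lemma 4.4 gives everything except the bound $3/2$. A payment of 2 would go to a triangle of type 221 with no fed edge. But four mates would leave that triangle through the same 2-edge, which would then be fed.

Now let the pair have weight three, and suppose both edges pay. Adding one edge from each triangle gives at most four routes, so at least four mates follow clean ones. On these routes a mate can repeat only its own color, and only once. Hence their weights are at most seven, and a route of weight seven carries all colors.

By (N), each triangle offers at most one 1-edge, with a small face beyond it. If at most one such edge exists, every clean route has weight six and ends with it, so the face beyond it is big. If two exist, one route has weight five and the others have weight seven and contain one of them. By Lemma 3.2, all seven mates then give doors in two small faces. Both outcomes are impossible.

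Suppose next that the pair has no peak. We need only consider a D-edge $e$ whose opposite edge $e'$ is a 2-edge or pays. One neighbor of $e$ has multiplicity at least three. The other, $e^+$, has multiplicity at most two by (3.3). No edge other than $e^+$ can be a door, so the triangle of $e$ has type 222 by Lemma 4.8(a). For the route of Lemma 4.8(b), $e'$ must be light, and at least six mates use it. By (R), $e'$ is a fed 2-edge. This proves the claim.

Thus a pair of weight at most three has value at least 8. A pair of weight four needs a gain of $3/2$ only if it pays, and then it has a fed edge. Pairs of weight five and six have value 6 and 4, and have at least one and two fed edges respectively. So they need a gain of 2 for each of these edges. We obtain these gains from (G), according to the number of 1-edges in the other pair.

- *No 1-edge.* The weight is at most five, and the fed edge gains 2.
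- *One 1-edge.* The weight is at most five, and the fed edge gains at least $3/2$. If this is insufficient, the other pair consists of a 2-edge and a gate or A-edge. It has value at least $17/2$ and lends $1/2$.
- *Two 1-edges.* Each gate or A-edge lends $1/2$ at each end. A B-edge meeting a 5-edge lends $1/2$ there, by (V). The lenders keep at least 4. By (G) and Lemma 4.3, each fed edge obtains 2.

Both pairs end with value at least 8. ∎

**Lemma 4.10.** *For $r=8$, every small face of length at least five that contains a 5-edge is satisfied.*

*Proof.* Call light edges and B-edges *rich*. They have value at least 4. Let $f$ have $k$ rich edges and $q$ 5-edges. By (V) and Lemma 4.3, each 5-edge lies between two rich edges and reaches a third, which is a door. So $k\ge3$ and $q\le k$. A 5-edge has value at least $-6/5$, and at least $-1$ if $k\le4$.

If $k\ge5$, the charge is at least $4k+2-6k/5\ge16$. If $k=4$, it is at least $16+2\gamma-q$. This suffices, because when $\gamma=1$ no 5-edge meets the gate, so $q\le2$.

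Let $k=3$. By Lemma 3.3(a), each 5-edge forms a forced route with its door, so Lemma 4.2(c) applies to that door. If $q\ge2$, each of these doors meets another 5-edge and gains $3/2$. The charge is then at least $16+q/2$.

Let $q=1$. Let $e_1,e_2$ be the neighbors of the 5-edge, and let $g$ be its door. These four edges are worth at least 13. Consider the two arcs strictly between $e_i$ and $g$, at least one of which is nonempty. If an arc is empty, then $e_i$ is a 1-edge by (3.2), and it supplies a further $1/2$ by (V).

It now suffices for each nonempty arc to supply $5/2$, including the gain of $g$ at its end. This holds if the edge next to $g$ is a D-edge, a 3-edge, or a 4-edge followed by another edge of the arc.

Otherwise the arc is a single 4-edge, and $g$ gains 1. If this 4-edge reaches a gate, that gate is $e_{3-i}$, and the charge is at least $13+2+1$. If not, it is fed by (Q). It then supplies $3/2$ by (G), borrowing $1/2$ from $e_i$ if $e_i$ is a gate or an A-edge. ∎

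**Lemma 4.11.** *For $r=8$, every small face of length at least five without a 5-edge is satisfied.*

*Proof.* Suppose $f$ is not. All values are nonnegative, so $f$ has $\ell\le3$ light edges, and $\gamma\le2$. By (Q), every 4-edge reaches a light edge, and it is fed unless it reaches a gate. We need two more facts.

**(1)** *A peak 3-edge is fed unless it has an open exit of weight at most two.*

Otherwise Lemma 3.3(b) gives five used exits of weight at most three. Every edge has value at least twice the number of such exits that it starts. With the peak and its two neighbors, the charge is at least $10+6$.

**(2)** *Suppose $f$ is a pentagon, and the edges disjoint from a 4-edge $e$ are a gate $g$ and a heavy edge. Suppose also that both edges disjoint from $g$ have multiplicity at least three. Then $e$ or $g$ gains at least 1.*

Indeed, one of them is fed by Lemma 3.3(c), and $g$ is not a door of the face beyond it.

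*Case $\gamma=0$.* There is no D-edge by Lemma 4.8(c), and all 4-edges are fed. Let every A-edge lend $1/2$ to each neighbor, so that every fed edge gains 2. All edges now have value at least 2. Light edges, B-edges, and fed 3-edges have value at least 4. Hence at most two edges have value at least 4, and if two do, then $f$ is a pentagon.

If $\ell=0$, there is no 4-edge, and all edges have value at least 4 by (1).

If $\ell=1$, then by (Q) and (3.2), each neighbor of the light edge is a B-edge or a peak 3-edge. The latter is fed by (1), so three edges have value at least 4.

Thus $\ell=2$, and the other three edges are 4-edges or unfed 3-edges. By (Q) and (1), none of them meets both light edges. So $f=(h_1,h_2,h_3,L_1,L_2)$ with $L_1,L_2$ light. By (3.2), $h_2$ is not a 4-edge, so $h_1$ is a peak.

If $h_1$ is a 4-edge, then $L_1$ is a fed 2-edge by (R). If $h_1$ is an unfed 3-edge, the same follows from (1), Lemma 3.3(c), and (N). The charge is at least $6+4+2+2+2$.

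*Case $\gamma=2$.* The other edges have total value below 4. So they are heavy, and at most one is not a 4-edge. No 4-edge meets both gates, so $f=(4,3,4,1,1)$ by Lemma 4.8(c). It has charge 14, and two applications of (2) add 2.

In the remaining cases, $f$ has a unique gate $g$.

*Case $\gamma=1$, $\ell=3$.* The light edges are worth at least 14, so all other edges are 4-edges. A 4-edge meeting $g$ is fed and gains at least 1, so there is at most one such edge. Hence $f=(g,4,L_1,4,L_2)$. All mates of the first 4-edge use $L_2$, which gains another 1 by (R).

*Case $\gamma=1$, $\ell=1$.* Consider a flank $(e_1,e_2)$, as in Lemma 4.7. By (Q), $e_1$ is not a 4-edge.

- If $e_1$ is a 3-edge, then $e_2$ is not a 4-edge, by (3.2). So $e_1$ is fed by (1) and has value at least $7/2$.
- If $e_1$ is a D-edge, its triangle is not of type 222, since the route of Lemma 4.8(b) avoiding $g$ would have no open exit. Lemma 4.8(a) must then apply at the end away from $g$, so $m(e_2)\le2$.

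Thus every flank has value at least 5, except that $(\mathrm B,4)$ may have value 4. So some flank is $(\mathrm B,4)$. If $f$ has length at least six, the edge following this flank adds 2, which suffices.

If $f$ is a pentagon, the other flank has value at least 6 unless it is $(\mathrm D,\mathrm D)$ or $(3,3)$. Lemma 4.8(a) excludes the first. In the second case, (2) supplies the missing charge.

*Case $\gamma=1$, $\ell=2$.* Let $L$ be the other light edge. Call the heavy edges other than 4-edges *middle* edges. Their total value is below 6. So there are at most two of them, and if there are two, neither is a B-edge. Hence at most two exits have weight three. By (Q), every 4-edge meets a middle edge. We claim:

**(3)** *If $g$ is not open for some forced route of weight 4 into $f$, then $L$ gains at least $3/2$.*

Indeed, at most three mates avoid $L$, so (R) and (G) apply.

Suppose there is only one middle edge $h$. Then $f=(g,4,h,4,L)$, and $h$ is not a D-edge by Lemma 4.8(c). The first 4-edge and $L$ gain $3/2$ each, by (Q) and (3). This suffices if $h$ is a B-edge. If $h$ is a 3-edge, we have 15, and (2) for the second 4-edge adds 1.

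So there are two middle edges. Before gains, the charge is at least 14, and at least $29/2$ if one of them is a D-edge. The face is satisfied in each of the following situations.

- A 4-edge meets $g$, or is joined to $g$ by a 3-edge. It does not reach $g$, so both it and $L$ gain $3/2$.
- A D-edge meeting $g$ has a triangle of type 222. Then Lemma 4.8(b) and (3) apply.

By Lemma 4.8(a), any other D-edge meeting $g$ is followed by an edge of multiplicity at most two. Since $f$ has a 4-edge, the only remaining possibility is $f=(g,h,h',4,L)$, with middle edges $h,h'$. If $h$ were a D-edge, then so would be $h'$, contrary to the last assertion of Lemma 4.8(a). So $h$ is a peak 3-edge.

Either $h$ is fed, or $L$ is a fed 2-edge by (1), Lemma 3.3(c), and (N). Either way $f$ gains $3/2$. This suffices if $h'$ is a D-edge. If $h'$ is a 3-edge, (2) adds another 1.

In every case $f$ is satisfied, a contradiction. ∎

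Sections 4.1–4.3, together with Lemmas 4.5–4.7 and 4.9–4.11, prove Lemma 4.1. This completes the proof of Theorem 1.2.
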